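\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\hol}{hol}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
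\newtheorem{prop}[equation]{Proposition}
\newtheorem*{introMain}{Theorem \ref{thm:main}}
\newtheorem*{introIso}{Corollary \ref{cor:iso}}
\newtheorem*{introFinite}{Theorem \ref{thm:finite}}
\newtheorem*{introNoSet}{Theorem \ref{thm:noSet}}
\newtheorem*{introLarge}{Theorem \ref{thm:large}}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Recovering a stack from its isomorphism classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every algebraic stack is determined by its set-valued functor of
isomorphism classes. In fact, every natural transformation between two such
functors is induced by a morphism of stacks, which is unique up to isomorphism.
For stacks of finite type with quasi-compact diagonal over a Noetherian base,
it is enough to know the functor on quasi-projective schemes, although no set of
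schemes suffices for all algebraic stacks. These results address the question
of Lieblich and Osserman whether all quasi-algebraic stacks are
\emph{isonatural}. The answer is positive for every such stack that is covered
by a scheme. For the remaining ones we show that it depends on the Grothendieck
universe: it is positive if the universe is weakly compact and, assuming $V=L$,
only then.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a scheme. For a stack $\X$ over $S$, let $F_\X$ denote the functor
sending an $S$-scheme $T$ to the set of isomorphism classes of objects of
$\X(T)$. When $\X$ is a moduli stack, $F_\X$ is the classical moduli functor.
Yoneda's lemma says that a scheme can be recovered from this functor.
Stacks are introduced in order to retain the automorphisms that $F_\X$ discards,
so one expects the corresponding statement for stacks to fail.

In~\cite{LO}, Lieblich and Osserman discovered that it often holds. Working with
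a class of stacks that they call quasi-algebraic, they showed that $F_\X$ detects
most of the standard properties of $\X$, and that it determines those
automorphism groups which are abelian. They then reconstructed several kinds of
stacks from their functors, with a separate construction for each kind. These
include classifying stacks of finite and of abelian groups, certain gerbes, and
certain stacks with generically trivial stabilizers. Among the consequences
\cite[Theorem~1.2.1]{LO} are the cases of $\overline{\mathcal M}_{g,n}$ for
$g \geq 2$, of Picard stacks, and of stacks of stable vector bundles. In their
introduction they ask whether \emph{every} quasi-algebraic stack is determined by
its functor. As far as we know, this has remained open even for
Deligne--Mumford stacks of finite type over a field.

We show that all algebraic stacks are determined by their functors, as are the
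morphisms between them. We also show that, for quasi-algebraic stacks which are
too large to be covered by a scheme, the question is a set-theoretic one.
\medskip

Here is the terminology used in our statements.

\begin{definition}\label{def:intro}
Let $\X$ and $\Y$ be stacks over $S$, and write $[x]$ for the isomorphism class
of an object $x$.
\begin{enumerate}
\item A morphism $f : \X \to \Y$ \emph{induces} the natural transformation
$F_\X \to F_\Y$ given by $[x] \mapsto [f(x)]$.

\item A \emph{cover} of $\X$ is an object $x \in \X(U)$, with $U$ a scheme, such
that every object of $\X$ is \'etale locally isomorphic to a pullback of $x$.

\item Following~\cite[Section~1.1]{LO}, an fppf stack $\X$ is
\emph{quasi-algebraic} if its diagonal is representable, separated and
quasi-compact, its inertia stack is locally of finite presentation over $\X$, and
\[
  \X(U \amalg_{U_0} Z) \to \X(U) \times_{\X(U_0)} \X(Z)
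\]
is an equivalence whenever $U \leftarrow U_0 \to Z$ is a diagram of affine
schemes over $S$ in which $U_0 \to U$ is a nilpotent closed immersion.

\item A quasi-algebraic stack $\X$ is \emph{isonatural} if every quasi-algebraic
stack $\Y$ with $F_\Y \iso F_\X$ is isomorphic to $\X$.
\end{enumerate}
\end{definition}

By a stack we mean a stack in groupoids, with small fiber categories, for the
\'etale topology on all $S$-schemes. Algebraic spaces and algebraic stacks are as
in~\cite{stacks}, with no separation hypotheses, and ``representable'' means
representable by algebraic spaces. We fix a Grothendieck universe $V_\kappa$, with
$\kappa$ inaccessible, which contains our schemes and whose elements are the small
sets. This choice plays no role until Section~\ref{se:large}.

A cover is not required to be flat or of finite type. An atlas of an algebraic
stack is a cover, since smooth surjections have sections \'etale locally. A stack
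that is locally of finite presentation also has a cover, whether or not it is
algebraic: take the disjoint union of its objects over the finitely presented
affine schemes over affine opens of $S$, one from each isomorphism class.
\medskip

Our main result is the following.

\begin{introMain}
Let $\X$ and $\Y$ be stacks with representable diagonals, and suppose that $\X$
has a cover. Then every natural transformation $F_\X \to F_\Y$ is induced by a
morphism $\X \to \Y$, which is unique up to isomorphism.
\end{introMain}

Thus the category of algebraic stacks and isomorphism classes of morphisms is a
full subcategory of the category of presheaves of sets on schemes.

\begin{introIso}
Under the same hypotheses, every isomorphism $F_\X \iso F_\Y$ is induced by an
isomorphism $\X \iso \Y$. In particular, algebraic stacks with isomorphic functors
are isomorphic, and every quasi-algebraic stack with a cover is isonatural.
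\end{introIso}

For classifying stacks, the theorem says that every natural operation on
isomorphism classes of torsors which preserves the trivial torsor comes from a
homomorphism of groups (Corollary~\ref{cor:torsors}).

The proof occupies Section~\ref{se:main}. The idea of recording automorphisms as
objects over nodal curves made of projective lines is due to Lieblich and
Osserman. We record an entire presentation $R \rightrightarrows U$ of $\X$ in a
single object $\xi$. It lives over a scheme $T$ obtained from $U$ by attaching,
for each arrow in $R$, a chain of projective lines from its source to its target.
This is an algebraic version of a graph of spaces~\cite[Section~1.B]{hatcher}.
A natural transformation gives an object of $\Y(T)$ up to isomorphism, and after
choosing one representative there are no further choices to make. Transport along
the chains gives a candidate descent datum on $U$, and naturality with respect to
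maps from polygons into $T$ forces the cocycle condition.

The scheme $T$ is usually not Noetherian, but a variant of the construction stays
within the schemes on which moduli functors are traditionally defined.

\begin{introFinite}
Let $S$ be Noetherian, let $\X$ be an algebraic stack of finite type over $S$ with
quasi-compact diagonal, and let $\Y$ be a stack with representable diagonal. Let
$\TT$ be a full subcategory of the $S$-schemes of finite type that contains the
quasi-projective ones. Then every natural transformation
$F_\X|_\TT \to F_\Y|_\TT$ is induced by a morphism $\X \to \Y$, which is unique up
to isomorphism.
\end{introFinite}

For many smooth stacks over a field, smooth varieties are already enough
(Corollary~\ref{cor:smooth}). Affine schemes are not, since $B\Ga$ and $S$ have
the same functor on them. The next result shows that the hypothesis on the
diagonal cannot be dropped, even if we allow much larger test schemes.

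\begin{introNoSet}
Let $S$ be non-empty and let $\TT$ be a small set of $S$-schemes. There is a
morphism $\X \to \Y$ between non-isomorphic Deligne--Mumford stacks of finite type
over $S$ such that $F_\X(T) \to F_\Y(T)$ is bijective for every $T \in \TT$ and for
every quasi-compact, quasi-separated $T$.
\end{introNoSet}

Its proof is short, and we begin with it in Section~\ref{se:noSet}. It adapts the
argument with permutations of small support by which Arlin and Christensen
\cite[Theorem~2.1]{AC}, extending~\cite[Proposition~4.1]{MMS}, showed that no set
of spaces detects isomorphisms in the unpointed homotopy category.
\medskip

Finally, the definition of a quasi-algebraic stack does not provide a cover.
Our last result deals with the question exactly as it was posed.

\begin{introLarge}
If $\kappa$ is weakly compact, then Theorem~\ref{thm:main} holds without assuming
that $\X$ has a cover, and every quasi-algebraic stack is isonatural. If $V=L$ and
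$\kappa$ is not weakly compact, then over every non-empty $S$ there is a
quasi-algebraic stack that is not isonatural.
\end{introLarge}

The counterexample is a gerbe, built from a $2$-cocycle on $\kappa$ of the kind
constructed by Bergfalk and Lambie-Hanson~\cite{BLH}.

\section{No set of schemes distinguishes all algebraic stacks}\label{se:noSet}

For an abstract group $G$, write $BG = [S/G]$ for the stack of torsors under the
associated constant sheaf. It is a Deligne--Mumford stack with atlas $S$, and its
diagonal is not quasi-compact when $G$ is infinite and $S$ is non-empty.

\begin{thm}\label{thm:noSet}
Let $S$ be non-empty and let $\TT$ be a small set of $S$-schemes. There is a
morphism $\X \to \Y$ between non-isomorphic Deligne--Mumford stacks of finite type
over $S$ such that $F_\X(T) \to F_\Y(T)$ is bijective for every $T \in \TT$ and for
every quasi-compact, quasi-separated $T$.
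\end{thm}

\begin{proof}
Let $\lambda$ be an infinite cardinal such that each $T \in \TT$ has at most
$\lambda$ open subsets. For a set $\Lambda$, let $\Sigma(\Lambda)$ be the group of
permutations of $\Lambda$ that move at most $\lambda$ points. Choose sets
$\Lambda_0 \subseteq \Lambda_1$ with $|\Lambda_0| > \lambda$ and
$|\Lambda_1| > |\Sigma(\Lambda_0)|$, and put $G = \Sigma(\Lambda_0)$ and
$H = \Sigma(\Lambda_1)$. We use the morphism $BG \to BH$ given by the inclusion.
The two stacks are not isomorphic, because the automorphism groups of their
geometric points have different cardinalities.

We claim that for each subset $\Gamma \subseteq H$ with $|\Gamma| \leq \lambda$
there is a $\pi \in H$ which centralizes $\Gamma \cap G$ and satisfies
$\pi \Gamma \pi^{-1} \subseteq G$. Indeed, let $A$ be the set of points moved by
some element of $\Gamma$, so that $|A| \leq \lambda$. Take $\pi$ to exchange
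$A \setminus \Lambda_0$ with a subset of $\Lambda_0 \setminus A$ and to fix all
other points.

Now let $T$ be as in the statement. Every \'etale covering of $T$ has a refinement
$\{U_a\}$ consisting of at most $\lambda$ affine schemes, each mapping into an
affine open of $T$. Each $U_a \times_T U_b$ is then a union of at most $\lambda$
affine opens. Therefore a \v{C}ech $0$-cochain or $1$-cochain on this covering,
being a family of locally constant functions, takes at most $\lambda$ values.

By the claim, every $H$-valued $1$-cocycle on such a covering is conjugate to a
$G$-valued one, so $H^1(T,G) \to H^1(T,H)$ is surjective. Suppose that two
$G$-valued cocycles are related by an $H$-valued $0$-cochain, and apply the claim
to the set of values of all three cochains. Conjugation by $\pi$ fixes the two
cocycles and moves the $0$-cochain into $G$. This proves injectivity.
\end{proof}

\section{Every natural transformation comes from a morphism}\label{se:main}

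In this section we allow all schemes as test objects, and prove the main theorem.

\begin{thm}\label{thm:main}
Let $\X$ and $\Y$ be stacks with representable diagonals, and suppose that $\X$
has a cover. Then every natural transformation $F_\X \to F_\Y$ is induced by a
morphism $\X \to \Y$, which is unique up to isomorphism.
\end{thm}

\begin{cor}\label{cor:iso}
Under the same hypotheses, every isomorphism $F_\X \iso F_\Y$ is induced by an
isomorphism $\X \iso \Y$. In particular, algebraic stacks with isomorphic functors
are isomorphic, and every quasi-algebraic stack with a cover is isonatural.
\end{cor}

\begin{proof}
The definition of a cover refers only to the functor, so $\Y$ has a cover too.
The isomorphism and its inverse are therefore induced by morphisms $f$ and $g$.
By uniqueness, $gf$ and $fg$ are isomorphic to identities.
\end{proof}

\begin{cor}\label{cor:torsors}
Let $G$ and $H$ be group algebraic spaces, flat and locally of finite presentation
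over $S$. Then the natural transformations
$H^1_{\mathrm{fppf}}(-,G) \to H^1_{\mathrm{fppf}}(-,H)$ on $S$-schemes that preserve
the trivial torsor correspond bijectively to the homomorphisms $G \to H$ modulo
conjugation by $H(S)$.
\end{cor}

\begin{proof}
The stacks $BG$ and $BH$ are algebraic. Conjugacy classes of homomorphisms are the
same as isomorphism classes of morphisms $BG \to BH$ that send the trivial torsor
over $S$ to a trivial torsor.
\end{proof}

In Section~\ref{sse:transport} we define transport along a projective line.
In Section~\ref{sse:graphs} we construct the test schemes and study the effect of
a natural transformation on objects over them. The descent argument that finishes
the proof is in Section~\ref{sse:descent}. All stacks in this section have
representable diagonal, and unadorned products are taken over $\Spec \ZZ$.

\subsection{Transport along a projective line}\label{sse:transport}

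The following rigidity lemma is well known under finiteness hypotheses on $G$.
We give a proof because we impose none.

\begin{lemma}\label{lem:rigid}
Let $G$ be a group algebraic space over a scheme $Z$. Then every $Z$-morphism
$g : Z \times \PP^1 \to G$ factors through the projection to $Z$.
\end{lemma}

\begin{proof}
Put $P = Z \times \PP^1$, with projections $\pi : P \to Z$ and
$p_1, p_2 : P \times_Z P \to P$. It suffices to show that $gp_1 = gp_2$, and for
this we may assume that $Z = \Spec A$.

We first prove the equality on each infinitesimal neighborhood $\Delta_n$ of the
diagonal. Here $\Delta_n$ is defined by $I^{n+1}$, where $I$ is the ideal of the
diagonal. The morphism $(gp_1)^{-1}(gp_2)$ is trivial on $\Delta_0$. If it is
trivial on $\Delta_{n-1}$, then on $\Delta_n$ it differs from the trivial morphism
by a derivation with values in $I^n/I^{n+1} \iso \OO_P(-2n)$. Writing $\omega$ for
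the pullback of $\Omega_{G/Z}$ along the identity section, this derivation lies in
\[
  \Hom_P(\pi^*\omega, \OO_P(-2n)) = \Hom_Z(\omega, \pi_*\OO_P(-2n)) = 0 .
\]

Next we prove the equality on a flat neighborhood of the diagonal. As $P$ is
quasi-compact, there are an \'etale surjection $\Spec C \to P$, an \'etale morphism
$G' \to G$ with $G'$ affine, and a lift $g' : \Spec C \to G'$ of $g$. Let $J$ be
the kernel of $C \otimes_A C \to C$. The two pullbacks of $g'$ to
$\Spec (C \otimes_A C)/J^n$ lift the same morphism to $G$ and agree modulo $J$, so
they are equal. Thus, if $c \in C$ is the pullback of a function on $G'$, then
$c \otimes 1 - 1 \otimes c$ lies in $J^n$ for all $n$.

The smooth $A$-algebra $C$ and the element $c$ come from a smooth algebra $C_0$
over a Noetherian subring $A_0 \subseteq A$ and an element $c_0 \in C_0$. Let $J_0$
be the corresponding ideal. The ring $(C_0 \otimes_{A_0} C_0)/J_0^n$ is flat over
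$A_0$, so it injects into its base change $(C \otimes_A C)/J^n$. Hence
$c_0 \otimes 1 - 1 \otimes c_0$ lies in every $J_0^n$, and by Krull's intersection
theorem it is annihilated by an element of $1 + J_0$. It follows that the two
pullbacks of $g'$ agree on $W = \Spec\, (1+J)^{-1}(C \otimes_A C)$. We have obtained
a flat morphism $q : W \to P \times_Z P$, whose image contains the diagonal, such
that $gp_1q = gp_2q$.

Finally, let $W' = W \times_{p_2q,\,P,\,p_1q} W$, and define
$q' : W' \to P \times_Z P$ by using $p_1q$ on the first factor and $p_2q$ on the
second. Then $W'$ is affine, $q'$ is flat, and $gp_1q' = gp_2q'$. Moreover, $q'$ is
surjective. To see this, let $a$ and $a'$ be points of $P$ with values in a field
$K$, lying over the same point of $Z(K)$, and let $b$ be the generic point of the
fiber $\PP^1_K$. The points $(a,b)$ and $(b,a')$ are generizations of points of the
diagonal, so they lie in the image of the flat morphism $q$. After a field
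extension they lift to $W$, giving a point of $W'$ over $(a,a')$. The equalizer of
$gp_1$ and $gp_2$ is thus a monomorphism of schemes that becomes an isomorphism
after the fpqc base change $q'$, so it is an isomorphism.
\end{proof}

Let $\Y$ be a stack, $Z$ an $S$-scheme and $K$ a scheme. Call an object of
$\Y(Z \times K)$ \emph{constant} if it is isomorphic to the pullback of an object
of $\Y(Z)$. This is a condition on its class in $F_\Y(Z \times K)$ which is
preserved by every natural transformation of such functors.

\begin{definition}\label{def:transport}
Let $y \in \Y(Z \times \PP^1)$ be constant, with restrictions
$y_0, y_\infty \in \Y(Z)$. There is an isomorphism $\theta : \pr^*y_0 \to y$
that restricts to the identity at $0$, and it is unique by Lemma~\ref{lem:rigid}
applied to $\Aut(y_0)$. The \emph{transport} of $y$ is the isomorphism
$\tau(y) = \theta_\infty : y_0 \to y_\infty$.
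\end{definition}

By uniqueness, transport commutes with base change in $Z$, with morphisms of
stacks, and with \emph{all} isomorphisms $\beta : y \to y'$ between constant
objects, in the sense that $\beta_\infty \tau(y) = \tau(y') \beta_0$. The transport
of a pullback from $Z$ is the identity.

\subsection{Graphs of schemes}\label{sse:graphs}

Recall that a scheme $U$ has affine diagonal over $\ZZ$ if and only if it has an
affine open covering with affine pairwise intersections. We then call $U$
\emph{semi-separated}. Every morphism from an affine scheme to such a $U$ is affine.

Fix a semi-separated $S$-scheme $U$, a disjoint union $V = \coprod_e V_e$ of affine
schemes over $S$, and two $S$-morphisms $s, t : V \to U$. We think of $U$ as a scheme
of vertices and $V$ as a scheme of edges. A \emph{half-edge} is a pair $d = (e,r)$,
where $r$ is one of the two symbols $s$ and $t$. It determines a quasi-coherent
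$\OO_U$-algebra $\cA_d = (r|_{V_e})_*\OO_{V_e}$, whose relative spectrum is $V_e$.
Choose a quasi-coherent submodule $\cE_d \subseteq \cA_d$ which contains $1$ and
generates $\cA_d$ as an algebra, and write $\cE_d^n \subseteq \cA_d$ for its $n$th
power. In this section one may take $\cE_d = \cA_d$. Other choices will be used in
Section~\ref{se:finite}.

Let $p : M \to U$ be the relative spectrum of the algebra
\[
  \OO_U \oplus \bigoplus_d \bigoplus_{n \geq 1} \cE_d^n \, z_d^n ,
\]
in which the $z_d$ are variables and terms belonging to different half-edges have
product zero. The projection onto $\OO_U$ gives a section $i : U \to M$. For
$d = (e,r)$, the homomorphism to $\cA_d[z_d]$ that kills the terms of the other
half-edges gives a morphism
\[
  a_d : V_e \times \Aff^1 \to M, \qquad
  p\,a_d = r \circ \pr, \qquad a_d(-,0) = i\,r .
\]
This homomorphism becomes an isomorphism on inverting $z_d$, because its kernel is
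annihilated by $z_d$ and $\cA_d = \bigcup_n \cE_d^n$. So $a_d$ identifies
$V_e \times \Gm$ with the open subscheme $M_d \subseteq M$ on which $z_d$ is
invertible. The $M_d$ are pairwise disjoint.

Let $N = \Spec \ZZ[u_s,u_t]/(u_su_t)$ be the union of two affine lines meeting at
their origins.

\begin{definition}\label{def:realization}
The \emph{realization} of $s,t : V \to U$ is the $S$-scheme $T$ obtained by gluing
$M$ and $V \times N$ along open subschemes, as follows. For each $d = (e,r)$ we
identify $M_d$ with $V_e \times \{u_r \neq 0\}$, using the identity of $V_e$ and
$u_r = z_d^{-1}$.
\end{definition}

The scheme $T$ is semi-separated. Indeed, it is covered by the disjoint affine
opens $V_e \times N$ together with the $p^{-1}(W)$ for $W \subseteq U$ affine open,
and $p^{-1}(W)$ meets $V_e \times N$ in the affine scheme
$\coprod_r (V_e \cap r^{-1}W) \times \Gm$.

For $r \in \{s,t\}$, the morphisms $a_{(e,r)}$ and the inclusion of the $u_r$-axis
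in $N$ glue to a morphism $h_r : V \times \PP^1 \to T$. We have
\[
  h_s(-,0) = i\,s, \qquad h_s(-,\infty) = h_t(-,\infty), \qquad h_t(-,0) = i\,t .
\]
Thus the two ends of each edge are joined in $T$ by a chain of two lines. When
$\cE_d = \cA_d$, this is an instance of pinching in the sense of
Ferrand~\cite{ferrand}, but we will not need a universal property of $T$.

Call an object $\eta \in \Y(T)$ \emph{edge-constant} if $h_s^*\eta$ and $h_t^*\eta$
are constant. Its \emph{holonomy} is then the isomorphism
\[
  \hol(\eta) = \tau(h_t^*\eta)^{-1} \circ \tau(h_s^*\eta) :
  s^*i^*\eta \to t^*i^*\eta
\]
in $\Y(V)$. Like transport, holonomy commutes with morphisms of stacks and with
isomorphisms of edge-constant objects.

A \emph{loop} over an $S$-scheme $Z$ is a sequence $w_1, \dots, w_n \in V(Z)$, with
$n \geq 2$, such that $tw_j = sw_{j+1}$ for all $j$ modulo $n$. Given $y \in \Y(U)$
and $\varphi : s^*y \to t^*y$, we write $\varphi(w)$ for $w^*\varphi$, and say that
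$\varphi$ is \emph{trivial} on the loop if
$\varphi(w_n) \cdots \varphi(w_1) = \id$.

The next lemma contains the main step of the proof.

\begin{lemma}\label{lem:loops}
Let $x \in \X(U)$ and let $\alpha : s^*x \to t^*x$ be an isomorphism. There is an
edge-constant object $\xi \in \X(T)$, with $i^*\xi = x$ and $\hol(\xi) = \alpha$,
which has the following property. If $\Phi : F_\X \to F_\Y$ is a natural
transformation and $[\eta] = \Phi[\xi]$, then $\eta$ is edge-constant, and
$\hol(\eta)$ is trivial on every loop on which $\alpha$ is trivial.
\end{lemma}

\begin{proof}
Define $\xi$ by gluing $\pr^*s^*x$ on $V \times N$ to $p^*x$ on $M$, using the
identity on each $M_{(e,s)}$ and the pullback of $\alpha$ on each $M_{(e,t)}$.
Then $h_s^*\xi$ and $h_t^*\xi$ are constant, with transports $\id$ and
$\alpha^{-1}$. So $\hol(\xi) = \alpha$. Since $\Phi$ is natural, $\eta$ is
edge-constant as well.

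Let $w_1, \dots, w_n \in V(Z)$ be a loop on which $\alpha$ is trivial. Let $K_n$ be
the polygon formed from projective lines $L_1, L_1', \dots, L_n, L_n'$ over $\ZZ$ by
identifying $\infty \in L_j$ with $\infty \in L_j'$, and $0 \in L_j'$ with
$0 \in L_{j+1}$. It is covered by $2n$ open copies of $N$, one centered at each
node. Consecutive copies meet in $\Gm$, and there are no other intersections.

There is a morphism $k : Z \times K_n \to T$ which is $h_s \circ (w_j \times \id)$
on $Z \times L_j$ and $h_t \circ (w_j \times \id)$ on $Z \times L_j'$. On the chart
at the node joining $L_j$ to $L_j'$, it is
$w_j \times \id : Z \times N \to V \times N$. On the chart at the node joining
$L_j'$ to $L_{j+1}$, the two axes map to the affine $U$-scheme $M$ and agree at the
origin. So they define a morphism $Z \times N \to M$, whose composite with $p$ is
$tw_j \circ \pr$.

It follows that $k^*\xi$ is pulled back from $Z$ on each chart, and that its
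transition isomorphisms, taken in order around the polygon, are the pullbacks of
\[
  \id,\ \alpha(w_1),\ \id,\ \alpha(w_2),\ \dots,\ \id,\ \alpha(w_n).
\]
Their composite is the identity, so $k^*\xi$ is constant. By naturality, $k^*\eta$
is constant. Choose an isomorphism between $k^*\eta$ and a pullback from $Z$. Under
this isomorphism, the transport along each of the $2n$ lines becomes the identity.
Hence the composite of the transports around the polygon is the identity, and this
composite is $\hol(\eta)(w_n) \cdots \hol(\eta)(w_1)$.
\end{proof}

\subsection{Descent}\label{sse:descent}

Let $x \in \X(U)$ be a cover, with $U$ semi-separated. The fiber product
$R = U \times_\X U$ is an algebraic space, and $s,t : R \to U$ is a groupoid. Since
$x$ is a cover, $\X$ is the stackification of the associated prestack. Therefore the
groupoid of morphisms $\X \to \Y$ is equivalent to the groupoid of \emph{descent
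data}. These are the pairs $(y,\varphi)$, where $y \in \Y(U)$ and
$\varphi : s^*y \to t^*y$ is an isomorphism over $R$ with
$\varphi(r_2r_1) = \varphi(r_2)\varphi(r_1)$ for all composable points $r_1, r_2$
of $R$. The equivalence sends $f$ to $(f(x),f(\alpha))$, where
$\alpha : s^*x \to t^*x$ is the tautological isomorphism.

Choose an \'etale surjection $V \to R$ with $V$ a disjoint union of affine schemes.
Let $T$ be the realization of $s,t : V \to U$, and let $\xi \in \X(T)$ be the object
that Lemma~\ref{lem:loops} associates to $x$ and $\alpha|_V$. We call $\xi$ a
\emph{test object} for the cover $x$. It is itself a cover, since $i^*\xi = x$.

\begin{prop}\label{prop:unique}
If $f, g : \X \to \Y$ are morphisms with $f(\xi) \iso g(\xi)$, then $f \iso g$.
\end{prop}

\begin{proof}
The objects $f(\xi)$ and $g(\xi)$ are edge-constant, with holonomies $f(\alpha)|_V$
and $g(\alpha)|_V$. An isomorphism between them restricts along $i$ to an
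isomorphism $\beta : f(x) \to g(x)$ such that
$t^*\beta \circ f(\alpha) = g(\alpha) \circ s^*\beta$ over $V$, and hence over $R$.
So $\beta$ is an isomorphism of descent data.
\end{proof}

\begin{prop}\label{prop:exist}
For every natural transformation $\Phi : F_\X \to F_\Y$, there is a morphism
$f : \X \to \Y$ with $[f(x)] = \Phi[x]$.
\end{prop}

\begin{proof}
Choose $\eta$ with $[\eta] = \Phi[\xi]$, and put $y = i^*\eta$ and
$\varphi = \hol(\eta)$. Then $[y] = \Phi[x]$. By Lemma~\ref{lem:loops}, $\varphi$ is
trivial on every loop whose image in the groupoid $R$ has composite an identity.
We show that $\varphi$ comes from a descent datum.

Let $w$ and $w'$ be the two projections $V \times_R V \to V$, and let $r$ be their
common image in $R$. After passing to an \'etale covering by affine schemes, we can
lift $r^{-1}$ to a point $w''$ of $V$. The loops $(w,w'')$ and $(w',w'')$ give
\[
  \varphi(w) = \varphi(w'')^{-1} = \varphi(w') .
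\]
Hence $\varphi$ descends to an isomorphism over $R$, which we also call $\varphi$,
and $\varphi(r^{-1}) = \varphi(r)^{-1}$.

Now let $(r_1,r_2)$ be the universal composable pair, defined over $R \times_U R$.
After passing to an \'etale covering by affine schemes, we can lift $r_1$, $r_2$ and
$(r_2r_1)^{-1}$ to $V$. The resulting loop gives
$\varphi(r_2r_1)^{-1}\varphi(r_2)\varphi(r_1) = \id$. Thus $(y,\varphi)$ is a
descent datum, and we take $f$ to be the corresponding morphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pulling a cover back to the disjoint union of an affine open covering of its base,
we obtain a cover of $\X$ over a semi-separated scheme. Let $\xi \in \X(T)$ be a test
object for it. Uniqueness follows from Proposition~\ref{prop:unique}.

Let $\Phi : F_\X \to F_\Y$ be given. Since $\xi$ is a cover and $T$ is
semi-separated, we may apply Proposition~\ref{prop:exist} with $\xi$ in the role of
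$x$. This gives $f : \X \to \Y$ with $[f(\xi)] = \Phi[\xi]$. We claim that
$[f(x')] = \Phi[x']$ for every $S$-scheme $U'$ and every $x' \in \X(U')$.

Suppose first that $U'$ is semi-separated. Proposition~\ref{prop:exist}, applied to
the cover $\xi \amalg x'$ over $T \amalg U'$, gives a morphism $f'$ with
$[f'(\xi)] = \Phi[\xi]$ and $[f'(x')] = \Phi[x']$. By Proposition~\ref{prop:unique}
we have $f' \iso f$, which proves the claim in this case.

In general, regard the scheme $U'$ as a stack. A test object for this stack is a
morphism $c : T' \to U'$ with $T'$ semi-separated, and Proposition~\ref{prop:unique}
says that $c^* : F_\Y(U') \to F_\Y(T')$ is injective. By the previous case,
\[
  c^*[f(x')] = [f(c^*x')] = \Phi[c^*x'] = c^*\Phi[x'] ,
\]
and the claim follows.
\end{proof}

\section{Quasi-projective schemes suffice in finite type}\label{se:finite}

The proof above evaluates $\Phi$ on rather few schemes. We now show that, for stacks
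of finite type, all of them can be taken to be quasi-projective. Throughout this
section $S$ is Noetherian.

Call an $S$-scheme \emph{polarizable} if it is of finite type and carries an ample
invertible sheaf $L$. Ampleness means that the scheme is covered by affine opens
that are non-vanishing loci of sections of positive powers of $L$. Polarizable
schemes are separated and are quasi-projective over $S$. They include the affine
schemes locally of finite type over $S$, and they are closed under finite disjoint
unions and under products with projective $\ZZ$-schemes.

\begin{lemma}\label{lem:ample}
Let $U$ be polarizable, let $V$ be an affine scheme of finite type over $S$, and let
$s,t : V \to U$ be $S$-morphisms. After replacing $V$ by the disjoint union of a
finite affine open covering $\{V_e\}$, one can choose the $\cE_d$ so that the
realization $T$ is polarizable.
\end{lemma}

\begin{proof}
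Choose $L$ so that $U$ is covered by affine non-vanishing loci $U_\sigma$ with
$\sigma \in \Gamma(U,L)$. Choose the $V_e$ so that for each half-edge $d = (e,r)$
there is a section $\sigma_d$ with $r(V_e) \subseteq U_{\sigma_d}$. Each $\cA_d$ is
an algebra of finite type and is the union of its coherent submodules, so we may
take $\cE_d$ to be coherent. Then $M$ and $T$ are of finite type over $S$.

The section
\[
  \lambda_e = \sigma_{(e,s)} z_{(e,s)} + \sigma_{(e,t)} z_{(e,t)}
  \in \Gamma(M,p^*L)
\]
has non-vanishing locus $O_e = M_{(e,s)} \amalg M_{(e,t)} = M \cap (V_e \times N)$,
and it is zero on $O_{e'}$ for $e' \neq e$. Glue $p^*L$ to the structure sheaf of
each $V_e \times N$ by identifying $\lambda_e$ with $1$ over $O_e$. This gives an
invertible sheaf $L'$ on $T$.

The section $\lambda_e$ extends to $T$, by $1$ on $V_e \times N$ and by $0$ on the
other $V_{e'} \times N$. The non-vanishing locus of the extension is the affine
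scheme $V_e \times N$. For $\sigma \in \Gamma(U,L)$, the section $p^*\sigma$ extends
over $V_e \times N$ by the function
\[
  s^*(\sigma/\sigma_{(e,s)})\, u_s + t^*(\sigma/\sigma_{(e,t)})\, u_t .
\]
This vanishes along the node, so the non-vanishing locus of the extension is
$p^{-1}(U_\sigma)$, which is affine when $U_\sigma$ is. These affine opens cover $T$,
so $L'$ is ample.
\end{proof}

\begin{thm}\label{thm:finite}
Let $S$ be Noetherian, let $\X$ be an algebraic stack of finite type over $S$ with
quasi-compact diagonal, and let $\Y$ be a stack with representable diagonal. Let
$\TT$ be a full subcategory of the $S$-schemes of finite type that contains the
quasi-projective ones. Then every natural transformation
$F_\X|_\TT \to F_\Y|_\TT$ is induced by a morphism $\X \to \Y$, which is unique up
to isomorphism.
\end{thm}

\begin{proof}
The stack $\X$ has an affine atlas. If $x \in \X(U)$ is any cover with $U$
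polarizable, then $R = U \times_\X U$ is of finite type over $S$, because the
diagonal of $\X$ is quasi-compact and locally of finite type. So there is an \'etale
surjection $V \to R$ with $V$ affine, and by Lemma~\ref{lem:ample} the cover $x$ has
a test object over a polarizable scheme $T$.

The proof of Proposition~\ref{prop:exist}, including its use of
Lemma~\ref{lem:loops}, evaluates $\Phi$ only on $U$, $V$, $T$, $V \times \PP^1$, $Z$
and $Z \times K_n$, where $Z$ is an affine scheme \'etale over $V \times_R V$ or
$R \times_U R$. The polygon $K_n$ is projective, being a union of coordinate lines
in $\PP^{2n-1}$. So all of these schemes are polarizable, and the proposition holds
for natural transformations defined only on $\TT$.

Now repeat the proof of Theorem~\ref{thm:main}, with ``polarizable'' in place of
``semi-separated.'' Its last step applies because each $U' \in \TT$ is itself an
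algebraic stack of finite type with quasi-compact diagonal.
\end{proof}

Many moduli stacks, such as the stack of all vector bundles on a projective curve,
are not quasi-compact. They can still be recognized on $\TT$.

\begin{cor}\label{cor:countable}
Let $\X$ and $\Y$ be algebraic stacks, locally of finite type over $S$ and with
quasi-compact diagonals, each of which is a countable union of quasi-compact open
substacks. Then every isomorphism $F_\X|_\TT \iso F_\Y|_\TT$ is induced by an
isomorphism $\X \iso \Y$.
\end{cor}

\begin{proof}
Write $\X$ as the union of quasi-compact opens
$\X_0 \subseteq \X_1 \subseteq \cdots$. The theorem gives morphisms
$f_n : \X_n \to \Y$ and isomorphisms $f_{n+1}|_{\X_n} \iso f_n$, which glue to a
morphism $f : \X \to \Y$. Every object over a quasi-compact scheme lies in some
$\X_n$, so $f$ induces the given isomorphism. In the same way, its inverse is induced
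by a morphism $g$. By uniqueness, $gf|_{\X_n}$ is isomorphic to the inclusion for
each $n$. Hence $gf$ is an equivalence on $\X(T) = \bigcup_n \X_n(T)$ for every
affine $T$, and so it is an isomorphism. The same holds for $fg$.
\end{proof}

Although our test schemes are singular, smooth ones are enough for smooth quotient
stacks.

\begin{cor}\label{cor:smooth}
Let $S$ be the spectrum of a field, and let $\X = [W/\GL_n]$, where $W$ is a smooth
quasi-projective scheme with a $\GL_n$-linearized ample invertible sheaf. Then the
conclusion of Theorem~\ref{thm:finite} holds with $\TT$ the category of smooth
quasi-projective schemes.
\end{cor}

\begin{proof}
It suffices to show that a natural transformation $\Phi$ on smooth quasi-projective
schemes extends uniquely to all quasi-projective schemes. Let $T$ be
quasi-projective, let $\xi \in \X(T)$, and let $E$ be the associated vector bundle.
Choose an invertible sheaf $L$ such that $L$ and $E \otimes L$ are globally
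generated. Then $E$ is pulled back from a vector bundle on the product $Q$ of a
Grassmannian and a projective space. So $\xi$ factors through
$T' = \X \times_{B\GL_n} Q$. This is a Zariski locally trivial $W$-bundle over $Q$
with a relatively ample sheaf, so it is smooth and quasi-projective. Also,
$T' \to \X$ is smooth, since $Q \to B\GL_n$ is.

We are forced to define $\Phi[\xi]$ by pullback from $T'$. If $\xi$ also factors
through a smooth quasi-projective $T''$, then it factors through
$T' \times_\X T''$. The latter is smooth over $T''$ and affine over
$T' \times_S T''$, hence smooth and quasi-projective. So pullback from $T''$ gives
the same class. The extension is therefore well defined, and it is natural because
a factorization of $\xi$ gives one of each pullback of $\xi$.
\end{proof}

\section{Without a cover, the answer depends on the universe}\label{se:large}

We now consider stacks with no cover. Theorem~\ref{thm:main} applies to each substack
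generated by a small set of objects, and the issue is whether the resulting morphisms
can be chosen compatibly. Recall that the inaccessible cardinal $\kappa$ is
\emph{weakly compact} if every tree of height $\kappa$ with levels of size less than
$\kappa$ has a cofinal branch. In that case, every inverse system of non-empty small
sets indexed by $\kappa$ has non-empty limit.

\begin{thm}\label{thm:large}
If $\kappa$ is weakly compact, then Theorem~\ref{thm:main} holds without assuming
that $\X$ has a cover, and every quasi-algebraic stack is isonatural. If $V=L$ and
$\kappa$ is not weakly compact, then over every non-empty $S$ there is a
quasi-algebraic stack that is not isonatural.
\end{thm}

For the second statement we use two results from set theory.
\begin{enumerate}
\item[(A)] There are functions $\rho_\nu : \nu \to \{0,1\}$, for $\nu < \omega_1$,
any two of which differ at only finitely many points of their common domain, such
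that no function on $\omega_1$ differs only finitely from each $\rho_\nu$. This is
the classical existence of a non-trivial coherent sequence; see
\cite{todorcevic} and~\cite{BLH}.

\item[(B)] If $V=L$ and $\kappa$ is not weakly compact, then there are a stationary
set $E \subseteq \kappa$ of ordinals of cofinality $\omega_1$ and closed unbounded
sets $C_\delta \subseteq \delta$, for limit $\delta < \kappa$, with the following
properties. The principle $\diamondsuit(E)$ holds, and if $\gamma < \delta$ is a limit
point of $C_\delta$, then $\gamma \notin E$ and $C_\gamma = C_\delta \cap \gamma$.
This is due to Jensen~\cite[Section~6]{jensen}. For the version in which $E$ lies in
a prescribed stationary set, see~\cite{BL} and~\cite[Chapter~VII]{devlin}.
\end{enumerate}

Let $k$ be a small field. For $\alpha < \kappa$, let $M_\alpha$ be the group of
finitely supported functions $\alpha \to k$. These form an inverse system under
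restriction. An \emph{$n$-cochain on} $\delta \leq \kappa$ assigns an element of
$M_{\alpha_0}$ to each sequence $\alpha_0 < \dots < \alpha_n < \delta$. Suppressing
restrictions, the differential is given in low degrees by
\[
  (\partial m)_{\alpha\beta} = m_\beta - m_\alpha, \qquad
  (\partial\psi)_{\alpha\beta\gamma}
    = \psi_{\beta\gamma} - \psi_{\alpha\gamma} + \psi_{\alpha\beta} .
\]
The next lemma is a case of a theorem of Bergfalk and Lambie-Hanson~\cite{BLH}.
We include the argument in the form that we need.

\begin{lemma}\label{lem:cocycle}
If $V=L$ and $\kappa$ is not weakly compact, then there is a $2$-cocycle $g$ on
$\kappa$ that is not a coboundary.
\end{lemma}

\begin{proof}
We first note that each $\delta \in E$ carries a $1$-cocycle $c^\delta$ that is not
a coboundary. Choose an increasing cofinal map $j : \omega_1 \to \delta$. For
$\alpha < \delta$, let $\nu(\alpha)$ be the countable ordinal
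$\{\mu \mid j(\mu) < \alpha\}$, and let $\rho'_\alpha : \alpha \to k$ send $j(\mu)$ to
$\rho_{\nu(\alpha)}(\mu)$ and vanish off the image of $j$. Put
$c^\delta_{\alpha\beta} = \rho'_\beta|_\alpha - \rho'_\alpha$. If
$c^\delta = \partial m$, then the functions $\rho'_\alpha - m_\alpha$ glue to a
function on $\delta$, whose composite with $j$ contradicts~(A).

We recursively construct $1$-cochains $\psi^\delta$ on $\delta$, for
$\delta < \kappa$, and set $g_{\alpha\beta\delta} = \psi^\delta_{\alpha\beta}$. At
stage $\delta$, the cochain $g$ has been defined on $\delta$. Call a $1$-cochain
$\psi$ on $\delta$ a \emph{trivialization} if $\partial\psi = g$ there. The cocycle
condition for $g$ says exactly that each $\psi^\delta$ is a trivialization.

Call a trivialization on $\gamma$ \emph{good} if it differs from $\psi^\gamma$ by a
coboundary. If $\psi$ is a trivialization on an ordinal larger than $\gamma$, then
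its restriction to $\gamma$ is good, since $\psi^\gamma - \psi|_\gamma = \partial m$
for $m_\alpha = \psi_{\alpha\gamma}$. It follows that for $\gamma < \beta$, each good
trivialization on $\gamma$ extends to a good one on $\beta$. Indeed, it has the form
$\psi^\beta|_\gamma + \partial m$, and we can extend $m$ by zero.

We will ensure that if $\delta \notin E$ is a limit ordinal, then $\psi^\delta$
extends $\psi^\gamma$ for each limit point $\gamma < \delta$ of $C_\delta$. Start
with the empty cochain $\psi^0$, and let $\psi^{\gamma+1}$ be the extension of
$\psi^\gamma$ by zero. Let $\delta$ be a limit ordinal. By~(B) and the inductive
hypothesis, the $\psi^\gamma$ for limit points $\gamma < \delta$ of $C_\delta$ extend
one another. If these $\gamma$ are cofinal in $\delta$, let $\psi$ be the union of
the $\psi^\gamma$. Otherwise $\delta$ has cofinality $\omega$. In that case, let
$\gamma_0$ be the largest such $\gamma$, or $0$ if there is none, and choose a cofinal
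sequence $\gamma_0 < \gamma_1 < \cdots$. Extend $\psi^{\gamma_0}$ successively to good
trivializations on the $\gamma_n$, and let $\psi$ be their union.

If $\delta \notin E$, put $\psi^\delta = \psi$. For $\delta \in E$ we use
$\diamondsuit(E)$, which after coding provides $1$-cochains $\chi^\delta$ on $\delta$
such that every $1$-cochain on $\kappa$ restricts to $\chi^\delta$ for some
$\delta \in E$. At least one of $\psi$ and $\psi + c^\delta$ does not differ from
$\chi^\delta$ by a coboundary, and we take that one to be $\psi^\delta$.

If $g = \partial\chi$ on $\kappa$, then $\chi|_\delta$ is good for every
$\delta < \kappa$. This is impossible for a $\delta \in E$ with
$\chi|_\delta = \chi^\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Suppose that $\kappa$ is weakly compact, and let $\Phi : F_\X \to F_\Y$ be given.
Regard $\X$ and $\Y$ as categories fibered over $S$-schemes. For $\alpha < \kappa$,
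let $\mathcal C_\alpha \subseteq \X$ be the full subcategory of objects over schemes
in $V_\alpha$. Let $\Sigma_\alpha$ be the set of functors
$f : \mathcal C_\alpha \to \Y$ over $S$-schemes such that $[f(x)] = \Phi[x]$ for all
$x$. Since $\kappa$ is inaccessible and the fiber categories are small, both
$\mathcal C_\alpha$ and $\Sigma_\alpha$ have size less than $\kappa$.

The objects of $\X$ that are \'etale locally pulled back from $\mathcal C_\alpha$
form a full substack. It has representable diagonal, and the disjoint union of the
objects of $\mathcal C_\alpha$ is a cover of it. So $\Sigma_\alpha$ is non-empty, by
Theorem~\ref{thm:main}. An element of $\lim_\alpha \Sigma_\alpha$ is a morphism
inducing $\Phi$. If $f$ and $f'$ both induce $\Phi$, the same argument applies to the
sets of isomorphisms between their restrictions to $\mathcal C_\alpha$, and shows
that $f \iso f'$. Isonaturality follows as in Corollary~\ref{cor:iso}.

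Now suppose that $V=L$ and that $\kappa$ is not weakly compact. Choose a point
$\Spec k \to S$, and for each $\zeta < \kappa$ a small field extension $K_\zeta$ of $k$
with $|K_\zeta| > |\zeta|$. Let
\[
  R_\alpha = k \oplus \bigoplus_{\zeta < \alpha} K_\zeta
\]
be the $k$-algebra obtained by adjoining a unit to the direct sum of these fields, and
put $X_\alpha = \Spec R_\alpha$. The projections give closed immersions
$X_\alpha \to X_\beta$ for $\alpha < \beta$. Let $X$ be the union of the sheaves
represented by the $X_\alpha$. Since $\kappa$ is regular, this union can be formed
objectwise and is an fppf sheaf. A ring homomorphism
$R_\alpha \to \Gamma(T,\OO_T)$ kills every $K_\zeta$ that is larger than its target.
So for each $T$ we have $X(T) = X_\beta(T)$ for some $\beta$, and in particular $X(T)$
is small.

Choosing $k$-linear retractions $K_\zeta \to k$ exhibits $(M_\alpha)$ as a direct
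summand of the inverse system $(R_\alpha)$. Thus the cocycle $g$ of
Lemma~\ref{lem:cocycle} is not a coboundary in $(R_\alpha)$. Since
$X_\alpha \times_X X_\beta = X_{\min(\alpha,\beta)}$, we may regard $g$ as an
alternating \v{C}ech $2$-cocycle for the covering $\{X_\alpha \to X\}$, with values in
$\Ga$. Let $\GG \to X$ be the $\Ga$-gerbe that it defines. This gerbe has objects
$e_\alpha$ over $X_\alpha$ and isomorphisms
$\theta_{\alpha\beta} : e_\alpha \to e_\beta|_{X_\alpha}$ such that
\[
  \theta_{\alpha\gamma}^{-1}\,\theta_{\beta\gamma}\,\theta_{\alpha\beta}
  = g_{\alpha\beta\gamma}
\]
over $X_\alpha$. It is the increasing union of the full substacks
$\GG|_{X_\alpha} \iso X_\alpha \times B\Ga$, and each of its fiber categories lies in
one of these, so its fibers can be taken to be small. The stacks
$X_\alpha \times B\Ga$ are algebraic, with affine diagonal and finitely presented
inertia, and so they are quasi-algebraic~\cite[Section~1.1]{LO}. Each instance of the
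conditions in Definition~\ref{def:intro}(3) can be checked in one of them. Hence $\GG$
is quasi-algebraic, and so is the trivial gerbe $X \times B\Ga$.

An object $y \in \GG(T)$ lying over $a \in X_\alpha(T)$ determines the $\Ga$-torsor
$\Isom(a^*e_\alpha,y)$. The isomorphisms $\theta_{\alpha\beta}$ show that its class
does not depend on $\alpha$. We therefore get natural bijections
\[
  F_\GG(T) \iso X(T) \times H^1(T,\Ga) = F_{X \times B\Ga}(T) .
\]

Suppose that $\GG \iso X \times B\Ga$ as stacks over $S$. The sheaf associated to
the functor of either stack is $X$, so the isomorphism lies over an automorphism of
$X$. It follows that $\GG \to X$ has a section $e$. As $X_\alpha$ is affine, we have
$H^1(X_\alpha,\Ga) = 0$, and we can choose isomorphisms
$e|_{X_\alpha} \iso e_\alpha$. These turn the $\theta_{\alpha\beta}$ into elements
$\psi_{\alpha\beta} \in R_\alpha$ with $\partial\psi = g$, a contradiction.
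So $\GG$ is not isonatural.
\end{proof}

\end{document}
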